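# Nonperturbative breakdown of Anderson localization of two interacting quantum bright solitons in an infinite system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the effective Hamiltonian of Płodzień and Sacha for two quantum bright solitons in an optical speckle potential, on the infinite line and without perturbation theory. For almost every realization of the disorder we prove three statements. First, any nonzero interaction destroys exponential dynamical localization in every energy window: the propagation amplitude over a distance $R$ is at least $R^{-C\ln\ln R}$. Second, a product of two localized states reaches a separation $T$ at times of order $T$ with probability at least of order $(\ln T)^{-7}$, so that all moments of the separation grow almost ballistically. Third, for a large atom number $N$, repelling solitons separate to any distance $e^{o(N)}$ with probability tending to one.

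## I. Introduction

A particle in a one-dimensional random potential is Anderson localized [1]. Whether localization survives interactions is a question even for two particles [2]. Rigorous work has established its survival for a fixed number of particles at strong disorder, at low energy or at weak interaction [3–6]. It also survives a sufficiently fast periodic drive at strong disorder [7].

Ultra-cold atoms give access to this problem for composite objects. The center of mass of a bright soliton was predicted to localize in a speckle potential [8], and many-body simulations confirmed this [9]. Two solitons interact through a force that depends on their relative phase [10–12], and they can exchange atoms [13]. Płodzień and Sacha [14] derived a quantum Hamiltonian for such a pair and reported a breakdown of localization. Their evidence was a lowest-order perturbative calculation for selected eigenstates and a finite-time simulation, both in a finite box. The flat tails found there come from states whose localization length is comparable to the box. Such data cannot distinguish a loss of exponential localization from an increase of the localization length. To our knowledge this question has remained open.

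In the present article we settle it for the Hamiltonian of Ref. [14]. Exponential dynamical localization fails in the infinite system, at every nonzero coupling and at every energy. We give explicit lower bounds on the tails and on the transport. We also turn the total breakdown seen numerically at strong interaction into a theorem with an explicit escape probability.

In Sec. II we introduce the Hamiltonian. In Sec. III we show that fast solitons cross the disorder freely for exponentially long times. The three results are stated and proved in Sec. IV, and their scope is discussed in Sec. V.

## II. Quantum description of a pair of bright solitons

Each soliton contains about $N$ atoms. Let $r_1,r_2$ be their positions and $\varphi$ their relative phase. The operator $\hat n=-i\partial_\varphi$ is half the difference of the atom numbers. We put $x_j=Nr_j/2$ and measure energy in units of $N/8$ of the energy unit of Ref. [14]. The Hamiltonian of that paper becomes $H=H_0+W$, with

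$$
H_0=p_1^2+p_2^2-2\hat n^2+w(x_1)+w(x_2)+\hat n\,[u(x_2)-u(x_1)],
$$
$$
W=-2g\cos\varphi\;e^{-|y|}. \tag{1}
$$

Here $p_j=-i\partial_{x_j}$, $y=x_1-x_2$ and $X=(x_1+x_2)/2$. The physical coupling is $g=4N^2$, but we treat $g$ as a free parameter. With $\tilde V(x)=V(2x/N)$, the external potential $V$ enters through the convolutions

$$
w=4\,\tilde V*\operatorname{sech}^2x,\qquad
u=\frac8N\,\tilde V*\big[(1-x\tanh x)\operatorname{sech}^2x\big].
$$

We call the eigenspace $\hat n=n$ sector $n$, and denote its phase state by $|n\rangle$. In this sector $H_0$ acts as

$$
H_n=p_1^2+p_2^2+q_{-n}(x_1)+q_n(x_2)-2n^2,\qquad q_n=w+nu .
$$

The interaction couples $n$ to $n\pm1$ with the matrix element $-ge^{-|y|}$. Because of the term $-2n^2$, transferring atoms releases kinetic energy.

A speckle potential is $V=V_0(|\mathcal E|^2-1)$, where $\mathcal E$ is a stationary complex Gaussian field of unit variance with wave numbers in $[-1/\sigma_0,1/\sigma_0]$. We need only two of its properties:

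$$
\operatorname{supp}\hat w,\ \operatorname{supp}\hat u\subset[-b,b],\qquad |w(x)|+|u(x)|\le A\ln(2+|x|). \tag{2}
$$

The first holds with $b=4/(N\sigma_0)$. For the second, the maximum of $|w|+|u|$ on $[j,j+1]$ is bounded by the integral of $|\tilde V|$ against a fixed integrable weight shifted by $j$. Since $|V|$ has an exponential moment, so does this maximum, by Jensen's inequality. The Borel–Cantelli lemma then gives a finite $A$ almost surely. **From now on $w$ and $u$ are arbitrary real functions satisfying (2).**

Both functions are unchanged by convolution with a function whose Fourier transform is smooth, compactly supported and equal to one near $[-b,b]$. Differentiating this identity gives

$$
|w^{(j)}(x)|+|u^{(j)}(x)|\le C^{j+1}\ln(2+|x|). \tag{3}
$$

The operator $H$ is essentially self-adjoint on finite sums of vectors $\eta|n\rangle$ with $\eta\in C_c^\infty(\mathbb R^2)$, by the Faris–Lavine theorem [15] and the boundedness of $W$. It commutes with the exchange $(x_1,x_2,\varphi)\to(x_2,x_1,-\varphi)$ and with complex conjugation of the sector components.

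Throughout, $\mathbf 1$ denotes an indicator function and $C$ a constant that may change from line to line. We write $F(E)=\int\hat F(\tau)e^{-i\tau E}d\tau$ for functions of energy.

## III. Fast solitons in a disorder potential

Backscattering of a fast particle by a speckle potential is a process of high perturbative order [16,17]. We need a nonperturbative version of this fact, valid for the pair and for $|n|$ as large as the momentum. The idea is to replace $p^2$ by a dispersion law that forbids backward motion, and to show that the replacement goes unnoticed for an exponentially long time.

Let $\epsilon=1/500$, and define a momentum filter

$$
\Theta=\vartheta(p_1)\vartheta(-p_2),\qquad
\vartheta(p)=\pi^{-1/2}\int_{|p'-k|\le\epsilon k}e^{-(p-p')^2}dp' .
$$

Then $1-\vartheta\le e^{-\epsilon^2k^2/4}$ for $|p-k|\le\epsilon k/2$. We also write $\|f\|_*=\|e^{|x_1|+|x_2|}f\|$.

**Lemma 1.** *Fix $\nu\ge1$ and let*

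$$
c=\min\Big\{\frac1{300(b+1)},\frac1{10^4\nu A}\Big\}.
$$

*For large $k$ there is a self-adjoint operator $K$ on the sectors $|n|\le\nu k$ such that, for $f$ in these sectors and $0\le\pm t\le e^{ck}$,*

$$
\|e^{\mp y}e^{-itK}f\|\le e^{-k|t|}\|e^{\mp y}f\|, \tag{4}
$$
$$
\|(e^{-itH}-e^{-itK})f\|\le2\|(1-\Theta)f\|+\frac{C|g|}{k}\|e^{\mp y}f\|+Ce^{-ck}\|f\|_* . \tag{5}
$$

*Inequality (4) holds for all $\pm t\ge0$. The constant $C$ and the threshold on $k$ depend only on $A,b,\nu$.*

*Proof.* Define $\omega$ by $\omega(k)=k^2$ and

$$
\omega'(p)=k+\ln(1+e^{2p-k})-\ln(1+e^{2p-3k}).
$$

Then $k<\omega'<3k$, and $|\omega(p)-p^2|\le ke^{-k/2}$ for $|p-k|\le k/4$. The function $\omega''$ is analytic and bounded uniformly in $k$ for $|\operatorname{Im}p|\le1$.

Put $L=e^{3ck}$ and $\tilde q_n(x)=q_n(x)\,[\sin(x/L)/(x/L)]^2$. The Fourier transform of $\tilde q_n$ is supported in $[-b-1,b+1]$. For large $k$,

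$$
\|\tilde q_n\|_\infty\le\nu kA\ln(3L)\le4\nu Ack^2,\qquad
|q_n-\tilde q_n|\le Ck(1+|x|)^3L^{-2}. \tag{6}
$$

In sector $n$ we set

$$
K=\omega(p_1)+\omega(-p_2)+\tilde q_{-n}(x_1)+\tilde q_n(x_2)-2n^2 .
$$

*Position bounds.* We use exponential weights in the manner of Combes and Thomas [18]. Conjugation by $e^{\beta\cdot x}$, with $|\beta_j|\le1$, replaces $p_j$ by $p_j+i\beta_j$. This changes $K$ by a bounded operator, and the imaginary part of the result is

$$
\beta_1\omega'(p_1)-\beta_2\omega'(-p_2)+O(1).
$$

The choice $\beta=\mp(1,-1)$ gives (4). The four choices $\beta=(\pm1,\pm1)$ give $\|e^{-itK}f\|_*\le Ce^{7k|t|}\|f\|_*$. Splitting space at $|x_1|+|x_2|=7k|t|$, we obtain

$$
\|(1+|x_1|+|x_2|)^3e^{-itK}f\|\le C(1+k|t|)^3\|f\|_* . \tag{7}
$$

Since $|\vartheta(p+i\beta)|\le e$ for $|\beta|\le1$, the filter $\Theta$ increases these exponentially weighted norms by at most a constant factor.

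*Momentum bounds.* The operator $K$ is a sum of commuting one-particle terms, so it suffices to treat $K_1=\omega(p)+\tilde q$. The following estimate is similar in spirit to the energy-distribution bounds of Ref. [19]. Let

$$
a=\omega(p)-k^2,\quad M=\frac{k^2}{50},\quad \Lambda=\sqrt{a^2+M^2},\quad d=3k(b+1),\quad m=\Big\lfloor\frac Md\Big\rfloor .
$$

Multiplication by $\tilde q$ changes $a$ by at most $d$. It is therefore block tridiagonal when the $a$ axis is cut into intervals of length $d$. For $0\le j\le m$, the function $\Lambda^j$ varies over two adjacent intervals by a factor of at most $(1+2d/M)^m\le e^2$. By (6),

$$
\|\Lambda^j\tilde q\Lambda^{-j}\|\le3e^2\|\tilde q\|_\infty\le M/2 .
$$

Hence $Y=K_1-k^2+iM=a+iM+\tilde q$ maps the domain of $\Lambda^{j+1}$ onto that of $\Lambda^j$, and

$$
\tfrac12\|\Lambda^{j+1}\psi\|\le\|\Lambda^jY\psi\|\le\tfrac32\|\Lambda^{j+1}\psi\| .
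$$

We iterate these inequalities and use that $Y$ commutes with $e^{-itK_1}$. For all $t$ this gives

$$
\|\Lambda^me^{-itK_1}\psi\|\le3^m\|\Lambda^m\psi\| .
$$

With $\xi=\max(|p-k|-\epsilon k,0)$ we have $\vartheta\le e^{-\xi^2}$ and $\Lambda\le1.3M+3k\xi\le1.3Me^{150\xi/k}$. Since $150m\le k$, it follows that $\Lambda^m\vartheta\le2(1.3M)^m$.

In the region $|p-k|>k/4$ we have $\Lambda\ge12.5M$ and $|p^2-\omega|\le C\Lambda^2/k^2$. As $3.9/12.5<1/3$, we conclude that

$$
\|(p_1^2-\omega(p_1))e^{-itK}\Theta f\|\le Ck^2\big(3^{-m}+e^{-k/2}\big)\|f\| . \tag{8}
$$

The same bound holds for $p_2^2-\omega(-p_2)$.

*Comparison.* By Duhamel's formula, $\|(e^{-itH}-e^{-itK})\Theta f\|$ is at most the time integral of $\|(H-K)e^{-it'K}\Theta f\|$. By (6)–(8) and the choice of $c$, the part $H_0-K$ contributes at most $Ce^{-ck}\|f\|_*$. Because $e^{-|y|}\le e^{\mp y}$, Eq. (4) bounds the contribution of $W$ by $C|g|k^{-1}\|e^{\mp y}f\|$. This proves (5). ∎

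Take in particular $f=e^{iky}\eta|n\rangle$, with a fixed $\eta\in C_c^\infty(\mathbb R^2)$, $|n|\le k$ and $\nu=1$. Then $\|(1-\Theta)f\|\le C/k$, and

$$
\|(e^{-itH}-e^{-itK})f\|\le C/k\qquad(|t|\le e^{ck}), \tag{9}
$$
$$
\|\mathbf 1_{y\le R}\,e^{-itH}f\|\le C\big(k^{-1}+e^{R-kt}\big)\qquad(0\le t\le e^{ck}). \tag{10}
$$

Here $C$ depends also on $\eta$ and $g$. In Secs. IV A and IV B, $c$ is the constant of Lemma 1 for $\nu=1$.

## IV. Impact of soliton interactions on Anderson localization

### A. Arbitrarily weak interactions at a fixed energy

Let $B\subset\mathbb R^2$ be any nonempty bounded open set of initial positions. Let $\Pi$ project on states supported in $B$ and in the sectors $n=0,1$, so that the atom numbers differ by at most two. Let $P_I$ be the spectral projection of $H$ on a bounded open interval $I$. Exponential dynamical localization of these states in $I$ means exponential decay in $R$ of

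$$
Q_I(R)=\sup_{t\ge0}\big\|\mathbf 1_{|y|>R}\,e^{-itH}P_I\,\Pi\big\| .
$$

For $g=0$ this quantity describes independent solitons in the fixed potentials $w$ and $w\pm u$, which is the setting of Ref. [8].

**Theorem 1.** *For every $g\ne0$, every $B$ and every $I$ there is $R_0$ such that*

$$
Q_I(R)\ge R^{-(9/c)\ln\ln R}\qquad\text{for all }R\ge R_0 . \tag{11}
$$

The decay is thus slower than any stretched exponential, and the constant in the exponent is independent of the coupling and of the energy.

Choose a closed disc in $B$ that avoids the line $y=0$, with center $x^0$ and small radius $\rho$. Let $\eta=\exp[-1/(\rho^2-|x-x^0|^2)]$ inside the disc and $\eta=0$ outside. This standard bump function obeys $|\partial^\alpha\eta|\le C^{|\alpha|+1}(|\alpha|!)^2$. Consider

$$
f_n=e^{iny}\eta\,|n\rangle .
$$

The kinetic energy $2n^2$ of this packet is paid for by the transfer of $n$ atoms. We first show that $f_n$ can be generated from the range of $\Pi$. This is a quantitative form of the usual cyclicity argument for block Jacobi matrices.

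**Lemma 2.** *For large $n$ there are smooth compactly supported vectors $\sigma_j$ in the range of $\Pi$ such that*

$$
f_n=\sum_{j=0}^{n-1}H^j\sigma_j,\qquad\sum_j\|\sigma_j\|\le n^{7n}.
$$

*Proof.* On the disc, $v=ge^{-|y|}$ is analytic and nonzero. For a smooth $\psi$ supported there, Eq. (1) gives the identity

$$
\psi|l\rangle=-H\big(v^{-1}\psi|l-1\rangle\big)+\big(H_{l-1}v^{-1}\psi\big)|l-1\rangle-\psi|l-2\rangle .
$$

Start from $f_n$ and apply this identity to every term with $l\ge2$, leaving the accumulated powers of $H$ in front. We obtain at most $3^n$ terms of the form $\pm H^j(\psi|l\rangle)$ with $l\in\{0,1\}$. Each $\psi$ arises from $e^{iny}\eta$ by fewer than $n$ applications of $v^{-1}$ or $H_{l'}v^{-1}$, with $l'<n$.

For $r\le2n$ define

$$
N_r(\psi)=\max_{|\alpha|\le r}n^{-3|\alpha|}\|\partial^\alpha\psi\|_\infty .
$$

By the Leibniz rule, $|\partial^\alpha(e^{iny}\eta)|\le C(n+4Cn^2)^{|\alpha|}$ for $|\alpha|\le2n$. Hence $N_{2n}(e^{iny}\eta)\le C$ for large $n$.

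Each of the functions $v^{-1},w,u$ has derivatives bounded by $C^{|\beta|+1}\beta!$ on the disc. Multiplication by one of them increases $N_r$ by at most a factor $C\sum_\beta(2Cn/n^3)^{|\beta|}\le2C$. A derivative lowers $r$ by one and costs a factor $n^3$. Each step therefore lowers $r$ by at most two and costs at most $Cn^6$. The total is bounded by $C(3Cn^6)^n\le n^{7n}$ for large $n$. ∎

*Proof of Theorem 1.* Fix a real nonzero $F\in C_c^\infty(I)$, and apply Lemma 1 with $k=n$.

*Weight of $f_n$ in the energy window.* With $G=F^2$,

$$
n\|F(K)f_n\|^2=\int\hat G(s/n)\,\langle f_n,e^{-isK/n}f_n\rangle\,ds . \tag{12}
$$

By (4), the scalar product is bounded by $Ce^{-|s|}$. Define the transport operator

$$
\mathcal L=2(p_1-p_2)+u(x_2)-u(x_1).
$$

The vector $e^{iny}(e^{-is\mathcal L}\eta)|n\rangle$ solves $i\partial_s\Phi=(H/n)\Phi$ up to an error $O(1/n)$ on bounded intervals of $s$. Together with (9), this shows that the scalar product in (12) tends to $\langle\eta,e^{-is\mathcal L}\eta\rangle$.

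The group $e^{-is\mathcal L}$ translates $\eta$ by $(2s,-2s)$ and multiplies it by a phase. If $\rho$ is small, that phase is less than one in modulus whenever the supports overlap. Hence $\operatorname{Re}\langle\eta,e^{-is\mathcal L}\eta\rangle\ge0$, with strict inequality near $s=0$. Since $\hat G(0)>0$, dominated convergence shows that (12) has a positive limit.

Equation (9) and the rapid decay of $\hat F$ give $\|(F(H)-F(K))f_n\|\le C/n$. For some $c_1>0$ and all large $n$ we therefore have

$$
\|F(H)f_n\|\ge2c_1n^{-1/2}.
$$

*Escape.* Let $t=e^{cn}/2$ and $R\le e^{cn}$. In

$$
F(H)e^{-itH}f_n=\int\hat F(\tau)\,e^{-i(t+\tau)H}f_n\,d\tau
$$

we use (10) for $|\tau|\le t/2$ and the decay of $\hat F$ elsewhere. The part of this vector in $y\le R$ has norm at most $C/n$, so

$$
\|\mathbf 1_{|y|>R}F(H)e^{-itH}f_n\|\ge c_1n^{-1/2}. \tag{13}
$$

*Return to the sectors $0$ and $1$.* Put $F_j(E)=E^jF(E)$, so that $\|\hat F_j\|_1\le C^{j+1}$. Lemma 2 gives

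$$
F(H)e^{-itH}f_n=\sum_j\int\hat F_j(\tau)\,e^{-i(t+\tau)H}P_I\sigma_j\,d\tau .
$$

By complex conjugation, the supremum defining $Q_I$ may be taken over all real times. Thus (13) implies $c_1n^{-1/2}\le C^nn^{7n}Q_I(R)$, and so $Q_I(R)\ge n^{-8n}$ for large $n$. The choice $n=\lceil c^{-1}\ln R\rceil$ yields (11). ∎

The theorem has three immediate consequences.

1. *Fixed initial states.* By the uniform boundedness principle, a dense $G_\delta$ set of states in the range of $\Pi$ violates every stretched-exponential bound. It does so simultaneously in all windows $I$ with rational end points.
2. *Eigenstates.* If the spectrum in $I$ is pure point, with orthonormal eigenstates $\Psi_\alpha$, then $\sum_\alpha\|\Pi\Psi_\alpha\|\,\|\mathbf 1_{|y|>R}\Psi_\alpha\|\ge Q_I(R)$. The eigenfunction correlator therefore also obeys (11).
3. *Robustness.* The proof works for any interaction profile that is bounded by $Ce^{-|y|}$ and is analytic and nonzero on the disc. It also works when $H$ is truncated to $|\hat n|\le n_{\max}$. In that case (11) holds for $R_0\le R\le e^{cn_{\max}}$, with $R_0$ independent of $n_{\max}$.

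### B. Time evolution of a pair of localized solitons

We turn to the initial states used in Ref. [14], namely $\Psi=\chi_1(x_1)\chi_2(x_2)\xi(\varphi)$. Here $\chi_1,\chi_2$ are exponentially localized eigenfunctions of $p^2+w$, and $\xi$ is smooth. For constant $\xi$ and $g=0$ such a state is stationary. Define

$$
\mathcal P(R,t)=\|\mathbf 1_{|y|>R}\,e^{-itH}\Psi\|^2,\qquad
D=\int|\cos\varphi\;\Psi(x,x,\varphi)|^2\,dx\,d\varphi .
$$

**Theorem 2.** *Let $\Psi$ be normalized, smooth, and rapidly decreasing together with its derivatives. There is $c_0>0$, depending only on $A$ and $b$, such that for every $g$*

$$
\liminf_{T\to\infty}\ \frac{(\ln T)^7}{T}\int_T^{2T}\mathcal P(T,t)\,dt\ \ge\ c_0\,g^2D . \tag{14}
$$

The product states above satisfy the hypothesis, by (3) and the eigenvalue equation. They have $D>0$ however far apart the solitons are, because the zeros of $\chi_1$ and $\chi_2$ are isolated. For every $g\neq0$ and every $\alpha>0$, the mean of $\langle|y|^\alpha\rangle$ over $[T,2T]$ is then at least a constant times $T^\alpha/(\ln T)^7$.

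The mechanism combines two known effects. A cusp produces a power-law tail at high momenta [20], and weakly localized components produce slowly decaying density tails [8,21,22].

*Proof.* Choose a nonzero $F\in C_c^\infty(-1,1)$ with $0\le F\le1$. For integer $k$ put

$$
\mathcal S_k=(H-2k^2)/k,\qquad F_k(H)=F(\mathcal S_k).
$$

*The high-energy part of $\Psi$.* Write $W\Psi=e^{-|y|}h$ with $h=-2g\cos\varphi\,\Psi$. Since $p_1^2+p_2^2=-2\partial_y^2-\frac12\partial_X^2$, we have, as distributions,

$$
H(e^{\kappa|y|}h)=-4\kappa\,\delta(y)h+e^{\kappa|y|}\big[Hh-2\kappa^2h-4\kappa\operatorname{sgn}(y)\,\partial_yh\big].
$$

Let $e_k=e^{ik|y|}$. The delta functions cancel for the combination $Z=e^{-|y|}h+(ik)^{-1}e_kh$. Therefore $Z$ is in the domain of $H$, and

$$
HZ=r-2ik\,e_kh-4e_k\operatorname{sgn}(y)\,\partial_yh+O(1/k),
$$

where $r\in L^2$ is independent of $k$.

We insert $H\Psi=H_0\Psi+Z+(i/k)e_kh$ into $F_k(H)\Psi=F_k(H)H^{-1}H\Psi$. The vector $H_0\Psi$ is also in the domain of $H$. Moreover, $F_k(H)$ tends to zero on any fixed vector, and $k^4E^{-2}\to1/4$ uniformly on the support of $F_k$. It follows that

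$$
k^4F_k(H)\Psi=\tfrac i4\,\mathcal S_kF(\mathcal S_k)\,e_kh-F(\mathcal S_k)\,e_k\operatorname{sgn}(y)\,\partial_yh+o(1). \tag{15}
$$

With $p_y=-i\partial_y$, the operators $e^{\mp iky}\mathcal S_ke^{\pm iky}=\pm4p_y+H/k$ converge to $\pm4p_y$ on a common core. Their bounded continuous functions therefore converge strongly [15]. Splitting $e_k$ into its parts with $y>0$ and $y<0$, we turn (15) into

$$
k^4F_k(H)\Psi=e^{iky}\eta_++e^{-iky}\eta_-+o(1),\qquad
\eta_\pm=F(\pm4p_y)\,[\delta(y)h].
$$

Here $\|\eta_\pm\|^2=g^2D\|F\|_2^2/2\pi$. The two terms are asymptotically orthogonal, by the Riemann–Lebesgue lemma.

*Escape.* Approximate $\eta_\pm$ in norm by finite sums of vectors $\eta|n\rangle$ with $\eta\in C_c^\infty$. Apply (10) to the first term, and its image under the exchange symmetry to the second. Uniformly for $1\le t\le e^{ck}$,

$$
k^8\,\|\mathbf 1_{|y|>t}\,e^{-itH}F_k(H)\Psi\|^2\longrightarrow g^2D\|F\|_2^2/\pi . \tag{16}
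$$

*Sum over energies.* Let $k_0=\lceil c^{-1}\ln2T\rceil$. Take a smooth cutoff $0\le\varrho(t)\le1$ supported in $[T,2T]$, equal to one on the middle half of this interval, with $|\varrho'|\le C/T$. Put

$$
\Phi(t)=\varrho(t)\,\mathbf 1_{|y|>T}\,e^{-itH}\Psi,\qquad
\Phi_k(t)=\int\hat F_k(\tau)\,\Phi(t+\tau)\,d\tau .
$$

The functions $F_k$ have disjoint supports. Plancherel's theorem in time gives

$$
\sum_{k=k_0}^{2k_0}\int\|\Phi_k\|^2dt\le\int\|\Phi\|^2dt\le\int_T^{2T}\mathcal P(T,t)\,dt .
$$

On the other hand,

$$
\Phi_k(t)=\varrho(t)\,\mathbf 1_{|y|>T}\,e^{-itH}F_k(H)\Psi+O(1/T).
$$

By (16), the $k$th term of the sum is at least $(1-o(1))\,Tg^2D\|F\|_2^2/(2\pi k^8)$. The sum of $k^{-8}$ over $k_0\le k\le2k_0$ is of order $k_0^{-7}$, which proves (14). ∎

### C. Strong interactions: total breakdown

The probabilities bounded so far may be small. For large $g=4N^2$ the escape probability is of order one. Let

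$$
\Omega=\{(x_1,x_2,\varphi):\ |\tan(\varphi/2)|>e^{-|y|/2}\}.
$$

**Theorem 3.** *Fix a normalized $\Psi\in L^2$, and let $T_g\ge1$ satisfy $\ln T_g=o(\sqrt g)$. Then*

$$
\liminf_{g\to+\infty}\ \inf_{1\le t\le T_g}\mathcal P(t,t)\ \ge\ \|\mathbf 1_\Omega\Psi\|^2 . \tag{17}
$$

*The bound is uniform over potentials satisfying (2) with the same $A$ and $b$.*

The uniformity covers the limit $N\to\infty$ at fixed $\tilde V$, that is, at fixed $V_0$ and $N\sigma_0$. In this limit the one-soliton eigenfunctions do not change. Nevertheless, repelling solitons, whose state is supported in $\cos\varphi\le0$, separate to any distance $e^{o(N)}$ with probability tending to one.

For a uniformly distributed phase, the right side of (17) is the average of

$$
1-\frac2\pi\arctan e^{-|y|/2}
$$

over the initial positions. This is never below $1/2$. It equals about $0.96$ at $|y|=5.4$, the separation simulated in Ref. [14].

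*Proof.* It suffices to show that, uniformly for $1\le t\le T_g$,

$$
\|\mathbf 1_{|y|\le t}\,e^{-itH}\Psi'\|\to0 \tag{18}
$$

for $\Psi'=\mathbf 1_\Omega\Psi$. Indeed, then

$$
\|\Psi'\|^2=\langle e^{-itH}\Psi',e^{-itH}\Psi\rangle\le\|\Psi'\|\,\mathcal P(t,t)^{1/2}+o(1).
$$

By density, linearity and the exchange symmetry, we may assume in (18) that $\Psi'\in C_c^\infty$. We may also assume that its support in $\zeta=y+i\varphi$ lies in a small closed disc in $\Omega$, on which $y>0$, $0<\varphi<2\pi$ and $\varphi\ne\pi$. Denote the center of the disc by $\zeta_c=y_c+i\varphi_c$.

*Classical motion.* Put $\lambda=\sqrt g$ and $s=2\lambda t$, and seek an approximate solution $\mathcal Ae^{i\lambda S}$. The terms of order $\lambda^2$ and $\lambda$ in the Schrödinger equation vanish in $y>0$ if

$$
S_s+S_y^2-S_\varphi^2=e^{-y}\cos\varphi, \tag{19}
$$
$$
\mathcal A_s+2S_y\mathcal A_y-2S_\varphi\mathcal A_\varphi+(S_{yy}-S_{\varphi\varphi})\mathcal A
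=-\tfrac i2S_\varphi\,[u(x_2)-u(x_1)]\,\mathcal A . \tag{20}
$$

The initial conditions are $S=0$ and $\mathcal A=\Psi'$. The characteristics satisfy $\zeta'=2(S_y-iS_\varphi)$ and $\zeta''=-2e^{-\zeta}$. This is the complex Toda equation known from classical soliton theory [10–12]. Its solution starting at rest from $\zeta_0=y_0+i\varphi_0$ is

$$
\zeta(s)=\zeta_0+2\ln\cos\gamma s,\qquad\gamma=e^{-\zeta_0/2}. \tag{21}
$$

We need three properties of this flow.

First, it avoids $y=0$. With $\tau=|\tan(\varphi_0/2)|$ and $\alpha=\operatorname{Re}\gamma s$,

$$
|\cos\gamma s|^2=\cos^2\alpha+\sinh^2(\tau\alpha)\ge\min(1,\tau^2).
$$

Thus $e^{y(s)}\ge e^{y_0}\min(1,\tau^2)>1$, by the definition of $\Omega$.

Second, the solitons escape. As $s\to\infty$,

$$
S_y-iS_\varphi=-\gamma\tan\gamma s\longrightarrow e^{-y_0/2}\big[\sin(\varphi_0/2)+i\cos(\varphi_0/2)\big].
$$

The real part is positive, so $y(s)$ grows linearly.

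Third, there are no caustics. The derivative $J=\partial\zeta/\partial\zeta_0=1+\gamma s\tan\gamma s$ vanishes only if $(\gamma s)^2$ is an eigenvalue of $-\partial^2$ on $[0,1]$ with the conditions $f'(0)=0$, $f'(1)=f(1)$. These eigenvalues are real, whereas $\gamma^2$ is not. In addition, $J/(1+s)$ has the nonzero limit $-i\gamma$ as $s\to\infty$. For a small enough disc we therefore have $\operatorname{Re}[J(s,\zeta_0)/J(s,\zeta_c)]>0$ for all $s\ge0$. The map $\zeta_0\mapsto\zeta(s)$ is then injective, and $|J|$ is bounded below.

*Quantum motion during the escape.* Equations (19) and (20) can now be solved for all $s$ along the characteristics, with $X$ fixed and $\varphi$ treated as a real variable. The amplitude is $\Psi'/|J|$ times a phase factor. By (21) and (3), the size of the support and every derivative of $S$ and $\mathcal A$ are bounded by powers of $1+s$.

We restore periodicity in $\varphi$ by summing over translations by $2\pi$, which costs another such power. The remaining terms of the Schrödinger equation contain no factor of $\lambda$, so the residual has norm at most $C(1+s)^C$.

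Choose $s_1=C_1\ln\lambda$, with $C_1$ so large that $y\ge2\ln g$ on the support at $s_1$. Let $t_1=s_1/2\lambda$, and let $f$ be the approximate solution at that time. Duhamel's formula gives

$$
\|e^{-it_1H}\Psi'-f\|\le C(1+s_1)^C/\lambda\to0 .
$$

Furthermore, $\|e^{-y}f\|\le Cg^{-2}$ and $\|f\|_*\le\lambda^C$.

*Motion through the disorder.* Put $k=\lambda e^{-y_c/2}\sin(\varphi_c/2)$. For a small disc and large $\lambda$, we have $|\lambda S_y-k|\le\epsilon k/4$ and $|\lambda S_\varphi|\le\nu k/2$ on the support, for some fixed $\nu\ge1$. Integration by parts in the Fourier transform of $f$ shows that its part outside

$$
|p_1-k|\le\epsilon k/2,\qquad|p_2+k|\le\epsilon k/2,\qquad|n|\le\nu k
$$

has norm tending to zero.

We apply Lemma 1 to the projection of $f$ on $|n|\le\nu k$. All three terms on the right side of (5) tend to zero, and $T_g\le e^{ck}$ for large $g$. Equation (4) then gives

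$$
\|\mathbf 1_{y\le t}\,e^{-itH}\Psi'\|\le o(1)+Cg^{-2}e^{t-k(t-t_1)}\to0
$$

uniformly for $1\le t\le T_g$. The potentials entered only through (2) and (3). This proves (18) and the theorem. ∎

## V. Conclusion

For the two-soliton Hamiltonian of Ref. [14], the breakdown of Anderson localization is not a finite-size effect. Any nonzero interaction rules out exponential dynamical localization at every energy. It also makes every moment of the separation grow almost ballistically when the pair starts in a product of localized states. For large atom numbers the breakdown is total on all scales $e^{o(N)}$. There is no conflict with Refs. [3–6], where the particles have no internal reservoir of energy. Here the transfer of atoms provides one.

The theorems concern the effective Hamiltonian (1), not the full many-body problem. The limit $R\to\infty$ in Theorem 1 involves arbitrarily large atom imbalances, so for a real pair the truncated version is the relevant one. The exponent in Theorem 2 reflects the cusp of the model interaction. Theorem 3 needs neither feature for well-separated repelling solitons: their trajectories never approach each other, and their imbalance is of order $Ne^{-|y|/2}\ll N$. We have not determined the spectral type of $H$ or the decay of each individual eigenstate, and we do not claim that the bounds are optimal.
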